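# Strong external difference families with more than two sets do not exist in cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paterson and Stinson proved that there is no nontrivial strong external difference family (SEDF) with $m\ge3$ sets and $\lambda=1$, and asked about general $\lambda$. We settle this question for all cyclic groups: there is no such family for any $\lambda$. We also show that only finitely many abelian groups with a cyclic subgroup of a given index contain one, and that no abelian group contains one with $m=5$, the smallest open value. Finally, every R-optimal strong AMD code with equiprobable encoding and at least three sources can be attacked with success probability greater than $1/2$.

## 1. Introduction

Let $G$ be a multiplicatively written abelian group of order $v$. We identify subsets of $G$ with elements of $\mathbb Z[G]$, and write $X^{(-1)}$ for the image of $X$ under $g\mapsto g^{-1}$. Disjoint $k$-subsets $D_1,\dots,D_m$ with union $D$ form a *$(v,m,k,\lambda)$-SEDF* if
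$$D_j\,(D-D_j)^{(-1)}=\lambda(G-1)\qquad(1\le j\le m).\tag{1}$$
The SEDF is *nontrivial* if $k>1$. In a *generalized* SEDF (GSEDF), the sizes $k_j\ge1$ and the multiplicities $\lambda_j$ may depend on $j$.

Paterson and Stinson [PS] showed that a strong algebraic manipulation detection (AMD) code with equiprobable encoding is R-optimal exactly when its encoding sets form a GSEDF. The adversary's optimal success probability is then
$$\hat\epsilon=\frac{\sum_j k_j-\min_j k_j}{v-1}.$$
They proved that no nontrivial SEDF has $m\ge3$ and $\lambda=1$. They deduced that no strong AMD code with $m\ge3$ and $\hat\epsilon<1$ is both R-optimal and G-optimal, and asked whether any nontrivial SEDF has $m\ge3$.

### Previous results

The only parameters known to be realized by a nontrivial SEDF with $m\ge3$ are $(243,11,22,20)$, in $C_3^5$. The example is due to Jedwab and Li [JL] and to Wen, Yang and Feng [WYF]. To my knowledge, the best nonexistence results for $m\ge 3$ are as follows.

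* **Groups.** Martin and Stinson [MS] excluded $C_p$, and Bao, Ji, Wei and Zhang [BJWZ] excluded $C_{p^2}$. Leung, Li and Prabowo [LLP] excluded cyclic groups of prime power order. They also excluded groups whose order is a product of at most three primes, except $C_p^3$ with $p>3\cdot10^{12}$. Jedwab and Li [JL] and Bao and Ji [BJ] obtained exponent bounds from self-conjugacy and field descent, which exclude further individual cases.
* **Number of sets.** The values $m=3,4$ are impossible [MS]. The values $m=5,6$ are impossible for $v\le10^5$ [JL].
* **Multiplicity.** Huczynska and Paterson [HP] excluded $\lambda=2$. In [LLP] it is shown that $\lambda$ is not prime and that $k<2\lambda$. Leung and Prabowo [LP] excluded $\lambda=p^2$ and many cases of $\lambda=pq$.
* **Unequal sizes.** Lu, Niu and Cao [LNC] showed that a GSEDF with $m=3$ must partition $G$.

### New results

**Theorem 1.** *Suppose an abelian group $G$ contains a nontrivial $(v,m,k,\lambda)$-SEDF with $m\ge3$. Then there are integers $1\le a<b$ with $a+b=m-2$ such that $\Delta=\lambda(b/a-a/b)$ is an integer and*
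$$\exp(G)\mid\Delta,\qquad 0<\Delta<v/a.$$
*In particular, $G$ is not cyclic.*

Thus, over a cyclic group, there is no $k$-regular R-optimal strong AMD code with $m\ge3$ and $\hat\epsilon<1$. No G-optimality hypothesis is needed.

**Theorem 2.** *For each positive integer $t$, only finitely many abelian groups $G$ with $|G|/\exp(G)=t$ contain a nontrivial SEDF with $m\ge3$.*

**Theorem 3.** *No abelian group contains a nontrivial SEDF with $m=5$.*

**Theorem 4.** *Suppose a GSEDF in an abelian group of order $v$ has $m\ge3$ sets, of sizes $k_1\le\dots\le k_m$ with sum $K$. Then $v<2K-k_1-k_2$. Hence every R-optimal strong AMD code with equiprobable encoding and $m\ge3$ has $\hat\epsilon>1/2$.*

Theorem 4 extends the bound $k<2\lambda$ of [LLP], and its proof by Parseval's identity, to unequal sizes. It contains the Paterson–Stinson theorem on simultaneous optimality, because a G-optimal strong code has equiprobable encoding and $\hat\epsilon=1/k_1$.

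These results do not classify all abelian SEDFs with $m\ge3$. In particular, $m=6$ and the remaining groups $C_p^3$ are not settled here.

## 2. Preliminaries

Let $\widehat G$ be the character group and $\chi_0$ the principal character. For $X=\sum x_gg\in\mathbb Z[G]$, Fourier inversion and Parseval's identity read
$$\sum_{\chi}\chi(X)\chi(g)=v\,x_{g^{-1}},\qquad \sum_\chi|\chi(X)|^2=v\sum_g x_g^2 .$$

We use the following standard facts about a root of unity $\zeta$ of prime power order $p^e>1$. The ring of integers of $\mathbb Q(\zeta)$ is $\mathbb Z[\zeta]$. The ideal $(p)$ is a power of the prime ideal $\mathfrak p=(1-\zeta)$. Complex conjugation fixes $\mathfrak p$ and acts trivially on $\mathbb Z[\zeta]/\mathfrak p=\mathbb F_p$.

In Sections 2–5, $D_1,\dots,D_m$ is a nontrivial SEDF with $m\ge3$. Applying characters to (1) gives
$$k^2(m-1)=\lambda(v-1),\tag{2}$$
$$\chi(D_j)\,\overline{\chi(D-D_j)}=-\lambda\qquad(\chi\ne\chi_0).\tag{3}$$
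Since $v-1\ge km-1>k(m-1)$, equation (2) gives $\lambda<k$. Hence $0<\lambda m<v$. Equation (2) also gives $(m-1)(k^2-\lambda)=\lambda v-\lambda m$. Therefore
$$v\nmid k^2-\lambda.\tag{4}$$

Put $N_j(\chi)=|\chi(D_j)|^2$. Call a nonprincipal character *active* if $\chi(D)\ne0$, and *inactive* otherwise. Let $\mathcal A$ be the set of active characters. For every $j$ we have $N_j(\chi_0)=k^2$, and by (3) we have $N_j(\chi)=\lambda$ when $\chi$ is inactive.

The next lemma is due to Jedwab and Li [JL], building on [MS]. We prove it in our notation.

**Lemma 5.** *For each active $\chi$ there are integers $1\le a<b$ with $a+b=m-2$, a set $S(\chi)\subset\{1,\dots,m\}$ of size $a+1<m/2$, and $\gamma\in\mathbb C$ with $|\gamma|^2=\lambda/(ab)$, such that*
$$\chi(D_j)=\begin{cases}b\gamma,&j\in S(\chi),\\-a\gamma,&j\notin S(\chi).\end{cases}$$
*Consequently $N_j(\chi)$ equals $\lambda b/a$ for $j\in S(\chi)$ and $\lambda a/b$ otherwise, and $|\chi(D)|^2=\lambda(b-a)^2/(ab)$. These three numbers are integers.*

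*Proof.* Let $x=|\chi(D)|>0$ and $z_j=\chi(D_j)\overline{\chi(D)}/x$. By (3), $xz_j=N_j(\chi)-\lambda$. So $z_j$ is real and $z_j^2-xz_j-\lambda=0$. Write the roots of this quadratic as $\alpha>0>-\beta$, so that $\alpha\beta=\lambda$ and $\alpha-\beta=x$.

Let $S(\chi)=\{j:z_j=\alpha\}$, let $a=|S(\chi)|-1$, and let $b=m-2-a$. The equation $\sum_jz_j=x$ becomes $a\alpha=b\beta$. Since $a+b>0$ and $\alpha>\beta>0$, this forces $0<a<b$. Take $\gamma=(\alpha/b)\chi(D)/x$. The three numbers in the last assertion are rational and are algebraic integers. ∎

Thus $N_j(\chi)\in\mathbb Z$ for all $j$ and all $\chi$. For active $\chi$, define the *gap*
$$\Delta(\chi)=\lambda(b/a-a/b).$$
The set $S(\chi)$ determines $a$ and $b$. It therefore determines the gap and all the values $N_j(\chi)$.

## 3. Proof of Theorem 1

We first prove a congruence between character values. The case $\chi=\chi_0$ is essentially contained in [LLP, §4].

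**Lemma 6.** *Suppose all character values of $X\in\mathbb Z[G]$ are integers. Let $\tau\in\widehat G$ have prime power order $q=p^e>1$, and put $\eta=\tau^{q/p}$. Then*
$$(\chi\eta)(X)\equiv\chi(X)\pmod q\qquad\text{for every }\chi\in\widehat G.$$

*Proof.* Write $X=\sum x_gg$, and let $f(T)=\sum_{i=0}^{q-1}(\chi\tau^i)(X)\,T^i\in\mathbb Z[T]$. For a primitive $q$th root of unity $\zeta$,
$$f(\zeta)=\sum_gx_g\chi(g)\sum_{i=0}^{q-1}(\tau(g)\zeta)^i .$$
Each inner sum is $0$ or $q$. So $f(\zeta)/q$ is an algebraic integer in $\mathbb Q(\zeta)$, and hence lies in $\mathbb Z[\zeta]$.

It follows that $f=\Phi_q\,u$ for some $u$ in $(\mathbb Z/q\mathbb Z)[T]$, where $\Phi_q=\sum_{i=0}^{p-1}T^{iq/p}$. As $\Phi_q$ is monic of degree $q-q/p$, we have $\deg u<q/p$. The coefficients of $T^0$ and $T^{q/p}$ in $f$ are therefore both congruent to $u(0)$. ∎

Let $E=\exp(G)$.

**Proposition 7.** *There is an active character $\chi$ with $E\mid\Delta(\chi)$.*

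*Proof.* Suppose not. Choose $\theta\in\widehat G$ of order $E$, and $g\in G$ such that $\theta(g)$ is a primitive $E$th root of unity. Partition $\mathcal A$ into the classes $\mathcal A_S=\{\chi\in\mathcal A:S(\chi)=S\}$. We claim that
$$\sum_{\chi\in\mathcal A_S}\chi(g)=0\qquad\text{for every }S.\tag{5}$$

Let $\mathcal A_S$ be nonempty, and let $\Delta$ be the common gap of its members. By assumption, some prime power $q=p^e$ divides $E$ but not $\Delta$. Put $\eta=\theta^{E/p}$, and let $\chi\in\mathcal A_S$. Lemma 6, with $X=D_jD_j^{(-1)}$ and $\tau=\theta^{E/q}$, gives $N_j(\chi\eta)\equiv N_j(\chi)\pmod q$ for all $j$. Hence
$$N_i(\chi\eta)-N_j(\chi\eta)\equiv\Delta\not\equiv0\pmod q\qquad(i\in S,\ j\notin S).\tag{6}$$

The numbers $N_j(\chi\eta)$ are not all equal, so $\chi\eta$ is neither principal nor inactive. By Lemma 5 these numbers take exactly two values. By (6), no value is taken both on $S$ and on its complement. So $S(\chi\eta)$ is either $S$ or its complement. Both $S(\chi\eta)$ and $S$ have fewer than $m/2$ elements, so $S(\chi\eta)=S$.

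Multiplication by $\eta$ therefore permutes $\mathcal A_S$. Since $\eta(g)\neq1$, this proves (5).

Now $N_1(\chi)-\lambda$ vanishes on inactive characters and is constant on each class $\mathcal A_S$. By (5),
$$\sum_{\chi\in\widehat G}\bigl(N_1(\chi)-\lambda\bigr)\chi(g)=k^2-\lambda .$$
The left side is $v$ times a coefficient of $D_1D_1^{(-1)}-\lambda\in\mathbb Z[G]$. This contradicts (4). ∎

For the character given by Proposition 7,
$$0<\Delta(\chi)<\lambda b/a<\lambda m/a<v/a.$$
In particular $E\le\Delta(\chi)<v$, so $G$ is not cyclic. This proves Theorem 1. ∎

For the known example in $C_3^5$, we have $(a,b)=(4,5)$, $\Delta=9$ and $E=3$.

## 4. Proof of Theorem 2

We need two more lemmas. Each step of the descent in the first is a case of Ma's lemma from the theory of difference sets. I recall the idea of descending with two factors at once from OpenAI's 2026 manuscript on the circulant Hadamard conjecture. No result of that manuscript is used.

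**Lemma 8.** *Let $p$ be prime. If $p^n\,\|\,\lambda$ with $n\ge1$, and $p^n\mid E$, then $p\mid m(m-2)$.*

*Proof.* Fix surjections $G\to C_{p^n}\to C_{p^{n-1}}\to\dots\to C_p$, and fix $j$. We claim that for $i=n,n-1,\dots,1$, the images of $D_j$ and $D-D_j$ in $\mathbb Z[C_{p^i}]$ have the form $p^rX_i$ and $p^sY_i$, where $X_i,Y_i\in\mathbb Z[C_{p^i}]$, $r,s\ge0$ and $r+s=n-i$.

This is clear for $i=n$. Suppose it holds for some $i\ge2$, and let $\psi$ be a faithful character of $C_{p^i}$. By (3),
$$\psi(X_i)\overline{\psi(Y_i)}=-\lambda/p^{n-i},$$
which is divisible by $p^2$. There is only one prime above $p$, so $p\mid\psi(Z)$ for some $Z\in\{X_i,Y_i\}$.

The kernel of the surjection $\psi:\mathbb Z[C_{p^i}]\to\mathbb Z[\zeta_{p^i}]$ is generated by the sum $P$ of the elements of the subgroup of order $p$. So $Z=pU+PV$ with $U,V\in\mathbb Z[C_{p^i}]$. The image of $Z$ in $\mathbb Z[C_{p^{i-1}}]$ is thus divisible by $p$, which proves the claim.

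Let $\chi$ be a fixed faithful character of $C_p$, viewed also as a character of $G$. The integer
$$\chi_0(X_1)\chi_0(Y_1)=\lambda(v-1)/p^{n-1}$$
is not divisible by $p^2$, so one of its two factors is prime to $p$. Hence, in the localization of $\mathbb Z[\zeta_p]$ at $\mathfrak p$, one of the numbers
$$\frac{\chi(X_1)}{\chi_0(X_1)},\qquad\frac{\overline{\chi(Y_1)}}{\chi_0(Y_1)}$$
is a unit congruent to $1$ modulo $\mathfrak p$. Their product is $-1/(v-1)\equiv1$, so both are such units.

The first number equals $\chi(D_j)/k$. Thus $N_j(\chi)/k^2\equiv1\pmod p$ for every $j$. Whether $\chi$ is active or inactive, two of the $N_j(\chi)$ have product $\lambda^2$. By (2),
$$1\equiv\frac{\lambda^2}{k^4}=\frac{(m-1)^2}{(v-1)^2}\equiv(m-1)^2\pmod p .$$
So $p\mid m(m-2)$. ∎

**Lemma 9.** *We have $|\mathcal A|\ge v-km$. Every $\chi\in\mathcal A$ satisfies $\varphi(\operatorname{ord}\chi)<2v/m$, where $\varphi$ is Euler's function.*

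*Proof.* By Lemma 5, active characters satisfy $|\chi(D)|^2<\lambda b/a<km$. Parseval's identity gives $\sum_{\chi\in\mathcal A}|\chi(D)|^2=km(v-km)$. This proves the first assertion.

Fix $\chi\in\mathcal A$ and write $\chi(D_j)=w_j\gamma$ with $w_j\in\{b,-a\}$, as in Lemma 5. Put $W=\sum_jw_jD_j$ and
$$Q=\sum_jw_j^2=(a+1)b^2+(b+1)a^2\ge abm .$$
Then $|\chi(W)|^2=Q^2\lambda/(ab)\ge Qm\lambda$. The value $|\chi(W)|^2$ is rational, so it is the same for all $\varphi(\operatorname{ord}\chi)$ Galois conjugates of $\chi$.

The $D_j$ are disjoint, so $\sum_{\psi\in\widehat G}|\psi(W)|^2=vkQ$. Hence $\varphi(\operatorname{ord}\chi)\le vk/(m\lambda)$. Finally $k<2\lambda$, by [LLP] or by the independent argument in Section 6. ∎

*Proof of Theorem 2.* Fix $t=v/E$, and take $a,b,\Delta$ from Theorem 1. Then $\Delta=zE$ for a positive integer $z$, and
$$za<t,\qquad \frac v\lambda=\frac{t\,(b^2-a^2)}{zab}.\tag{7}$$

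**Step 1: $v$ has few prime divisors.** Put $R=tzab(b^2-a^2)m$. Suppose a prime $p$ divides $v$ but not $R$. By (7) and $v=tE$, the numbers $v$, $E$ and $\lambda$ have the same $p$-adic valuation. Lemma 8 then gives $p\mid m(a+b)$, a contradiction.

So every prime divisor of $v$ divides $R$. Since $R\le t^2m^4$, the number $\omega$ of distinct prime divisors of $v$ is at most $\log_2(t^2m^4)$.

**Step 2: $m$ is bounded in terms of $t$.** Suppose there is a sequence of examples with $t$ fixed and $m\to\infty$. In (7), $a$ is bounded and $t/(za)\ge1+1/t$. Hence $v/\lambda\ge(1+1/t-o(1))m$. By (2), $(v/k)^2>(m-1)v/\lambda$. Lemma 9 now gives
$$\frac{|\mathcal A|}{v}\ge1-\frac{km}v\ge1-(1+1/t)^{-1/2}-o(1).\tag{8}$$

We show that, on the contrary, $|\mathcal A|/v\to0$. The $i$th smallest prime divisor of $v$ is at least $i+1$. So every $d\mid v$ satisfies
$$\frac{\varphi(d)}d\ge\prod_{i=1}^{\omega}\frac i{i+1}=\frac1{\omega+1}.$$
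Put $h(\chi)=E/\operatorname{ord}\chi$. By Lemma 9 and Step 1, once $m$ is large, every active $\chi$ satisfies
$$h(\chi)\ge\frac m{2t(\omega+1)}\ge\sqrt m .$$

For a prime power $p^i\mid E$, the characters with $p^i\mid h(\chi)$ form the kernel of the homomorphism $\chi\mapsto\chi^{E/p^i}$. Its image contains an element of order $p^i$, so its kernel has at most $v/p^i$ elements. Since $(\log x)/(x-1)$ decreases for $x>1$, it follows that
$$\frac1v\sum_{\chi\in\widehat G}\log h(\chi)\le\sum_{p\mid v}\frac{\log p}{p-1}\le\sum_{i=1}^{\omega}\frac{\log(i+1)}i=O_t\bigl((\log\log m)^2\bigr).$$
Therefore $|\mathcal A|/v=O_t\bigl((\log\log m)^2/\log m\bigr)\to0$. This contradicts (8).

**Step 3: $v$ is bounded.** There are now only finitely many possibilities for $(m,a,b,z)$. Fix one, and let $\Sigma$ be the set of primes dividing $R(m-1)$. All prime divisors of $v$ lie in $\Sigma$. By (2),
$$v(v-1)=(m-1)\,\frac v\lambda\,k^2.$$
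By (7), each prime outside $\Sigma$ therefore divides $v-1$ to an even power.

Write $v=Ax^3$ and $v-1=By^2$, with $A$ cubefree and $B$ squarefree. All prime divisors of $AB$ lie in $\Sigma$, so there are finitely many possible pairs $(A,B)$. For each of them,
$$(AB^2y)^2=(ABx)^3-A^2B^3 .$$
By Mordell's theorem, for each integer $c\ne0$ the equation $Y^2=X^3+c$ has only finitely many integer solutions (see [M]). So there are only finitely many possible $v$, and hence finitely many groups. ∎

## 5. Proof of Theorem 3

Let $m=5$. Equation (2) becomes
$$4k^2=\lambda(v-1).\tag{9}$$
In Lemma 5 we must have $(a,b)=(1,2)$. So for an active character, the $N_j(\chi)$ take the two values $2\lambda$ and $\lambda/2$, and $|\chi(D)|^2=\lambda/2$. Active characters exist by Proposition 7. Hence $\lambda$ is even and $D\ne G$.

**Step 1: $v$ is odd.** Otherwise there is a character $\chi$ of order $2$, and all $\chi(D_j)$ are integers. Five numbers of the form $\pm\sqrt\lambda$ cannot sum to zero, so $\chi$ is active. Then $\lambda/2$ is a square, so $\lambda$ has odd $2$-adic valuation. But $v-1$ is odd, so (9) shows that this valuation is even.

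**Step 2: characters of prime power order.** Let $p$ be a prime dividing $v$. We claim that the nonprincipal characters of $p$-power order are all inactive if $p=5$, and all active if $p\ne5$.

Write $k=p^sk_0$ with $s\ge0$ and $p\nmid k_0$. Since $p$ is odd, (9) gives
$$\lambda=p^{2s}\lambda_0,\qquad\lambda_0\equiv-4k_0^2\not\equiv0\pmod p.$$
Let $\chi\ne\chi_0$ have $p$-power order, and let $\zeta$ be a root of unity of that order. Suppose $\xi\in\mathbb Z[\zeta]$ satisfies $\xi\bar\xi=p^{2s}u$ for an integer $u$ prime to $p$. Then $\xi$ and $\bar\xi$ have the same $\mathfrak p$-adic valuation, so $p^s\mid\xi$. Moreover, the residue of $\xi/p^s$ in $\mathbb F_p$ is a square root of $u$. We apply this to $\xi=\chi(D_j)$, and call the residue $r_j$.

* Suppose $\chi$ is inactive. Then $r_j^2=-4k_0^2\neq0$ for all $j$, and $\sum_jr_j=0$. As $r_j=\pm r_1$, the prime $p$ divides a sum of five terms $\pm1$. So $p\in\{3,5\}$. Also $-1$ is a square modulo $p$, so $p=5$.
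* Suppose $\chi$ is active. Then $r_j^2=\lambda_0/2=-2k_0^2$ in $\mathbb F_p$ for some $j$. So $-2$ is a square modulo $p$, and $p\ne5$.

This proves the claim.

**Step 3: $v\mid135\lambda$.** Let $p^n\,\|\,v$, and let $H$ be the Sylow $p$-subgroup of $\widehat G$. By orthogonality, $p^n$ divides $\sum_{\chi\in H}\chi(X)$ for every $X\in\mathbb Z[G]$. By (9), $4k^2\equiv-\lambda\pmod{p^n}$.

* If $p=5$, take $X=D_1D_1^{(-1)}$. Step 2 gives $k^2\equiv\lambda\pmod{p^n}$. Multiplying by $4$ shows that $p^n\mid5\lambda$.
* If $p\ne5$, take $X=DD^{(-1)}$. Step 2 gives $25k^2\equiv\lambda/2\pmod{p^n}$. Multiplying by $4$ shows that $p^n\mid27\lambda$.

So $\ell=135\lambda/v$ is an integer. It is even, because $\lambda$ is even and $v$ is odd.

**Step 4: the contradiction.** Since $v-1\ge5k$, equation (9) gives $\lambda<4v/25$. Thus $\ell<21.6$.

By Parseval's identity,
$$5k(v-5k)=\sum_{\chi\ne\chi_0}|\chi(D)|^2\le(v-1)\frac\lambda2=2k^2,$$
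so $v\le27k/5$. Hence $\lambda/v>4k^2/v^2\ge100/729$, and $\ell>18.5$.

Therefore $\ell=20$, that is, $27\lambda=4v$. So $27\mid v$, and (9) becomes
$$k^2=\frac v{27}\,(v-1).$$
The two factors on the right are coprime, so $v-1$ is a square. But $v-1\equiv2\pmod3$, a contradiction. ∎

## 6. Proof of Theorem 4

Let $D_1,\dots,D_m$ be the GSEDF, with union $D$. Counting differences gives $\lambda_j(v-1)=k_j(K-k_j)$. We claim that every nonprincipal character satisfies
$$|\chi(D)|^2<\frac{K(K-k_1-k_2)}{v-1}.\tag{10}$$

The right side is positive, so we may assume $x=|\chi(D)|>0$. As in Lemma 5, the numbers $z_j=\chi(D_j)\overline{\chi(D)}/x$ are real, sum to $x$, and satisfy $z_j^2-xz_j-\lambda_j=0$. Hence $z_j\in\{x+\beta_j,-\beta_j\}$, where $\beta_j>0$ and $\beta_j(x+\beta_j)=\lambda_j$. The set $S=\{j:z_j>0\}$ is nonempty.

Suppose $S=\{i\}$. Then $\beta_i=\sum_{j\ne i}\beta_j$, so
$$\lambda_i=\sum_{j\ne i}\beta_j(x+\beta_i)\ge\sum_{j\ne i}\lambda_j.$$
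However, $m\ge3$ implies $K-k_j>k_i$ for $j\ne i$. Therefore
$$(v-1)\sum_{j\ne i}\lambda_j=\sum_{j\ne i}k_j(K-k_j)>k_i(K-k_i)=(v-1)\lambda_i ,$$
a contradiction.

So $|S|\ge2$. Then $x=\sum_jz_j>2x-\sum_{j\notin S}\beta_j$, and thus
$$x^2<\sum_{j\notin S}x\beta_j\le\sum_{j\notin S}\lambda_j\le\frac K{v-1}\sum_{j\notin S}k_j\le\frac{K(K-k_1-k_2)}{v-1}.$$
This proves (10).

Summing (10) over the nonprincipal characters and using Parseval's identity gives $K(v-K)<K(K-k_1-k_2)$. So $v<2K-k_1-k_2\le2(K-k_1)$, and
$$\hat\epsilon=\frac{K-k_1}{v-1}>\frac12 .$$
For an SEDF we have $\hat\epsilon=\lambda/k$, which recovers the bound $k<2\lambda$ used in Lemma 9. ∎
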